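# Three-pion rescattering in K → 3π decays beyond two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

Unitarity gives the imaginary part of a $K\to3\pi$ amplitude as a real linear operator acting on its real part. We calculate this operator through second order in the energy release $Q$, which requires graphs with up to four loops. The result holds to all orders in the chiral expansion. It depends on $\pi\pi$ scattering and on one three-body constant, which we fix at leading order in Chiral Perturbation Theory. In the isospin limit, the $K_L$–$K_S$ phase difference at the centre of the $\pi^+\pi^-\pi^0$ Dalitz plot is $0.254\pm0.007$. Connected three-pion rescattering lowers its slope by about 20%.

## I. Introduction

The strong phases of $K\to3\pi$ control direct CP asymmetries and can be measured in $K_L$–$K_S$ interference. D'Ambrosio, Isidori, Pugliese and Paver [1] showed that these phases vary over the Dalitz plot and mix the two isospin-one amplitudes. They calculated them at one loop in Chiral Perturbation Theory (ChPT), with an expected accuracy of 20–30%, and omitted three-body rescattering.

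Gámiz, Prades and Scimemi extended the imaginary parts to two loops [2,3]. They evaluated the three-pion cuts numerically and found them negligible for the cusp analysis. Other two-loop representations [4–7] concentrate on the two-pion cuts. The Khuri–Treiman analysis of Ref. [8] iterates $\pi\pi$ rescattering to all orders. Its equations are homogeneous, however, so the phases of the subtraction constants must come from elsewhere. For $\eta\to3\pi$ they have been taken from two-loop ChPT [9]. To our knowledge, the absolute phases of $K\to3\pi$ have not been determined beyond two loops.

In this paper we calculate the operator $K$ in the exact relation $\mathrm{Im}\,A=K\,\mathrm{Re}\,A$. With $Q=(m_K-3m_\pi)/m_\pi$ and total isospin $T=1,2$, we obtain

$$K=K_d+K_{\rm ex}+K_{\rm reg}+K_3+K_4+\delta_{T1}\,HQ^2\langle\,\cdot\,\rangle+O(Q^{5/2}\ln Q).\tag{1}$$

Here $K_d$ is the rescattering of a single pair, and $K_{\rm ex}$ is one-pion exchange with physical $\pi\pi$ vertices. The term $K_{\rm reg}$ is the rest of the tree-level six-pion amplitude, while $K_3$ and $K_4$ are three- and four-loop terms. All five are given explicitly. The bracket is the Dalitz plot average. The constant $H$ and the remainder affect the decay amplitude only from $O(p^8)$ on, so Eq. (1) also contains the complete two-loop result.

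Several ingredients are old. Threshold expansions of production amplitudes, up to terms cubic in the momenta, were developed by Gribov, Anisovich and Ansel'm (see [10]), and overlap in content with our terms of order $Q$ and $Q^{3/2}$. The powers and the logarithm in the three-body amplitude are known for identical bosons [11,12]. The zero-range equation and its angular variables come from Ref. [13], and the use of measured real parts follows Ref. [4]. What we add is the complete operator through order $Q^2$ with isospin, its matching to relativistic ChPT, and the resulting phases.

Sect. II sets up the amplitudes and the unitarity relation. Sect. III treats one-pion exchange, and Sect. IV the three- and four-loop terms. Sects. V and VI give the Dalitz plot phases and the interference phase. Sect. VII concludes.

## II. Amplitudes and unitarity

We assume isospin and CP symmetry, set $m_\pi=1$ and write $M=m_K$. For $K(P)\to\pi(p_1)\pi(p_2)\pi(p_3)$ we use

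$$s_k=(P-p_k)^2,\qquad s_0=1+M^2/3,\qquad Y=s_3-s_0,\qquad X=s_1-s_2 .$$

A pair of squared mass $s=s_0+y$ recoils against a spectator with energy $E=(M^2+1-s)/2M$ and momentum $p$. We define $v=\sqrt{1-4/s}$ and $\kappa=2Mpv$. At fixed $s_3$ one has $X=\kappa z$, where $z$ is the cosine of the angle in the pair frame.

Each value of $T$ is described by one function $F_3=F(s_1,s_2,s_3)$, symmetric in $s_1,s_2$, and its cyclic permutations $F_1,F_2$. In the notation of Ref. [1]:

- For $T=1$, $F=A_{c,n}-B_{c,n}$. In particular $A^L_{+-0}=F_3$.
- For $T=2$, $F=B_2$ and $\sum_kF_k=0$. In particular $A^S_{+-0}=\frac23(F_1-F_2)$.

For $T=1$ the Cartesian amplitude is $\delta^{ab}e^cF_3+\text{cyclic}$, with $e$ the isospin direction. It can be written as

$$\tfrac13\delta^{ab}e^c(3F_3+F_1+F_2)+\left[\tfrac12(\delta^{bc}e^a+\delta^{ca}e^b)-\tfrac13\delta^{ab}e^c\right](F_1+F_2)+\tfrac12(\delta^{bc}e^a-\delta^{ca}e^b)(F_1-F_2).\tag{2}$$

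The three terms have isospin $I=0,2,1$ in the pair (12). For $T=2$ the components with $I=2$ and $I=1$ are $F_3$ and $F_1-F_2$. The S and P waves $f=\Pi F$ are therefore

$$\begin{aligned}T=1:&\quad f_0=\langle3F_3+F_1+F_2\rangle_z,\quad f_2=\langle F_1+F_2\rangle_z,\\ T=2:&\quad f_2=\langle F_3\rangle_z,\\ \text{both}:&\quad f_1=3\kappa^{-2}\langle X(F_1-F_2)\rangle_z .\end{aligned}\tag{3}$$

Conversely, partial waves $h_I$ produced in all three pairs add up to

$$\mathcal R[h]=\tfrac12\left[(s_3-s_2)h_1(s_1)+(s_3-s_1)h_1(s_2)\right]+\begin{cases}\frac13[h_0(s_3)-h_2(s_3)]+\frac12[h_2(s_1)+h_2(s_2)],&T=1,\\[2pt] h_2(s_3)-\frac12[h_2(s_1)+h_2(s_2)],&T=2.\end{cases}\tag{4}$$

At the kaon mass, the strong interaction connects three pions only to three pions. On the $J=0$ states, $S=1+2i\mathcal T$ is unitary and symmetric. Hence $K$, defined by $S=(1+iK)/(1-iK)$, is real and symmetric. To first order in the weak interaction $F=SF^*$, which is equivalent to

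$$\mathrm{Im}\,F=K\,\mathrm{Re}\,F.\tag{5}$$

This is the multichannel form of Watson's theorem.

Products of scatterings in different pairs are connected. The disconnected part of $K$ is therefore the sum of the three two-body K matrices:

$$K_dF=\mathcal R[\,v\,t_If_I\,],\qquad t_I=\tan\delta_I/v .\tag{6}$$

Higher partial waves can be added in the same way. They contribute to $K$ only from order $Q^{5/2}$, and to the decay amplitude only from $O(p^8)$.

In lowest-order ChPT, with $x=1/(32\pi F_\pi^2)$,

$$t_0=x(2s-1),\qquad t_1=x(s-4)/3,\qquad t_2=x(2-s).\tag{7}$$

Inserting Eq. (7) and $F=1$ or $F=Y$ in Eq. (6) gives the five functions $\alpha,\alpha',\beta,\beta',\delta$ of Ref. [1].

## III. Connected rescattering: one-pion exchange

Since $K=\mathcal T-i\mathcal T^2+\dots$ is real, its leading connected part is the real part of the tree-level six-pion amplitude. The exchange pole is thus taken as a principal value.

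We use the Lagrangian

$$\mathcal L=\tfrac12(\partial\phi)^2+\frac{(\phi\cdot\partial\phi)^2}{2(F_\pi^2-\phi^2)}+F_\pi^2\sqrt{1-\phi^2/F_\pi^2}.$$

Its quartic vertex is $(s_{12}-1)/F_\pi^2$ for the pairing $\delta_{12}\delta_{34}$. Its sextic vertex is $(s_{12}+s_{34}+s_{56}-3)/F_\pi^4$ for $\delta_{12}\delta_{34}\delta_{56}$. These give the known six-pion amplitude [14].

From now on, $\langle\cdot\rangle$ is the normalized average over the phase space of the intermediate pions, whose variables are primed. The phase-space volume is $\Phi_3=\mathcal A/(128\pi^3M^2)$, with $\mathcal A=\int\kappa\,ds$.

In an exchange graph, a pair of squared mass $s'$ scatters into the final spectator and a virtual pion of momentum $q$. That pion then scatters on the initial spectator. We put $D=1-q^2$. There is a factor $1/2$ from $S=1+2i\mathcal T$, a Bose factor $1/3!$, and three choices of initial spectator. The overall weight is therefore

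$$\Omega=\tfrac14(32\pi)^2\Phi_3=\frac{2\mathcal A}{\pi M^2}.$$

With one leg off shell, the S-wave vertices are $32\pi(t_I-xD)$. The P-wave vertex is linear in the relative momentum $\ell$ of the on-shell pair. For a pair of total momentum $Q'$, the angular average is

$$\overline{\ell^\mu\ell^\nu}=-\tfrac13(s'-4)\left(g^{\mu\nu}-Q'^\mu Q'^\nu/s'\right).$$

The first vertex then produces

$$U_{0,2}=[t_{0,2}(s')-xD]\,f_{0,2}(s'),\qquad U_1=-t_1(s')f_1(s')\,\zeta(s,s'),\tag{8}$$

$$\zeta(s,s')=3s_0-2s-s'-D\left[1+(M^2-1)/s'\right].$$

Label the exchanged pion 1, the initial spectator 2 and the final spectator 3. The $U_I$ are the isospin components of the pair (31). They correspond to

$$(F_2,F_3,F_1)=\begin{cases}\left(\frac{U_0-U_2}3,\frac{U_2+U_1}2,\frac{U_2-U_1}2\right),&T=1,\\[3pt]\left(U_2,\frac{U_1-U_2}2,-\frac{U_1+U_2}2\right),&T=2.\end{cases}$$

Their components in the pair (12) are, for $T=1$ and $T=2$ respectively,

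$$\begin{pmatrix}g_0\\g_1\\g_2\end{pmatrix}=\begin{pmatrix}\frac13&1&\frac53\\-\frac13&-\frac12&\frac56\\\frac13&-\frac12&\frac16\end{pmatrix}\begin{pmatrix}U_0\\U_1\\U_2\end{pmatrix},\qquad\begin{pmatrix}g_1\\g_2\end{pmatrix}=\begin{pmatrix}-\frac12&-\frac32\\\frac12&-\frac12\end{pmatrix}\begin{pmatrix}U_1\\U_2\end{pmatrix}.\tag{9}$$

The P-wave part of the second vertex is proportional to $2p'\cdot(p_1-p_2)$. Under the integral, $p'$ can be replaced by its projection on the plane spanned by $P$ and $p_3$. This factor then becomes $X(s-4)\zeta(s',s)/\kappa^2$. We obtain $K_{\rm ex}F=\mathcal R[h]$, with

$$h_{0,2}=\Omega\,\mathrm{PV}\left\langle\frac{[t_{0,2}(s)-xD]\,g_{0,2}}{D}\right\rangle,\qquad h_1=\frac{3\Omega\,t_1(s)}{\kappa^2}\,\mathrm{PV}\left\langle\frac{\zeta(s',s)\,g_1}{D}\right\rangle .\tag{10}$$

The remaining tree graphs are the sextic vertex and annihilation into one virtual pion. Six pairings of the sextic vertex join each initial pion to a final one. The other nine, and the annihilation graph, contract two initial indices and act only for $T=1$. Averaging over orientations replaces $p_k\cdot p_l'$ by $E_kE_l'$, and gives

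$$\begin{aligned}K_{\rm reg}F=\Omega x^2\Big\{&\left(6-\tfrac43M^2\right)\langle F\rangle-\frac{3Y}{2M^2}\langle Y'F\rangle\\&+\delta_{T1}\Big\langle\Big[s_3+s'-1-2E_3E'-\frac{(s_3-1)(s'-1)}{M^2-1}\Big]f_0(s')\Big\rangle\Big\}.\end{aligned}\tag{11}$$

As a check, we apply the same vertices to $\pi^+\pi^+\pi^+$ and subtract the on-shell pole terms. The result is $(3M^2-9)/F_\pi^4$, in agreement with Ref. [15].

With the vertices (7), Eqs. (10) and (11) are the complete connected contribution at two loops. In Eq. (1) we use the physical $t_I$ in Eqs. (8) and (10). This gives the pole its physical residue, and changes the decay amplitude only from $O(p^8)$ on.

## IV. Connected rescattering: three and four loops

We organize the higher orders with the nonrelativistic effective theory [5], whose two-body couplings are the physical threshold parameters. The counting for $K$ is as follows.

- A graph with $n$ nonderivative $\pi\pi$ vertices scales as $Q^{n/2}$, up to logarithms. Each further vertex adds one momentum integral and one energy denominator.
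- Each pair of derivatives or relativistic correction costs a factor $Q$.
- A six-pion vertex costs at least the phase-space factor $Q^2$.

Through order $Q^2$, the connected part therefore consists of single exchange with its first corrections, graphs with three or four nonderivative vertices, and a constant six-pion vertex.

Single exchange has the same pole and residue as $K_{\rm ex}$. The two differ by a regular function, which at this order is a constant. A constant acts only on the totally symmetric spatial state, which exists for $T=1$ and not for $T=2$. This is the term $HQ^2\langle\cdot\rangle$ in Eq. (1). It remains to calculate the graphs with three and four vertices.

### A. The zero-range equation

Let $a=\mathrm{diag}(a_0,a_2)$ contain the scattering lengths, and let $C$ be the S-wave block of Eq. (9):

$$C=\begin{pmatrix}\frac13&\frac53\\\frac13&\frac16\end{pmatrix}\quad(T=1),\qquad C=-\tfrac12,\ \ a=a_2\quad(T=2).$$

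The relative momentum of the pair obeys $k^2=Q-3p^2/4$. We call $k^2>0$ the open region and $k^2<0$ the closed region. The ladder graphs sum to [13]

$$\mathcal T=\mathcal R\,[a^{-1}-ik-C\mathcal E]^{-1}k\,\Pi,$$

$$(\mathcal E\varphi)(p)=\frac2{\pi p}\int l\,dl\,\ln\frac{p^2+l^2+pl-Q-i0}{p^2+l^2-pl-Q-i0}\,\varphi(l).$$

The logarithm has imaginary part $\pi$ for $|k-p/2|<l<k+p/2$. This is the range of spectator momenta covered by the angular average in Eq. (3). The imaginary part of $ik+C\mathcal E$ is therefore $k(1+2C\langle\cdot\rangle_z)=k\Pi\mathcal R$, and is supported in the open region. The resolvent identity then gives $\mathcal T=K+iK\mathcal T$, with

$$K=\mathcal R\,[a^{-1}+|k|\theta_c-C\mathcal P]^{-1}k\,\Pi .\tag{12}$$

Here $\mathcal P=\mathrm{Re}\,\mathcal E$, and $\theta_c$ projects on the closed region.

We set $p=\sqrt{4Q/3}\,\sin\gamma$. The open region is $0<\gamma<\pi/2$, and the closed region is $\gamma=\pi/2-i\eta$ with $\eta>0$. On $\psi=\varphi\sin\gamma$,

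$$\mathcal P\psi=\frac{4\sqrt Q}{\sqrt3\,\pi}\int d\mu'\,L(\gamma,\gamma')\,\psi(\gamma'),\qquad d\mu=d(\sin\gamma).$$

The arguments of the logarithm factorize:

$$\sin^2\gamma+\sin^2\gamma'\pm\sin\gamma\sin\gamma'-\tfrac34=\left[\tfrac12\mp\cos(\gamma+\gamma')\right]\left[\tfrac12\pm\cos(\gamma-\gamma')\right].$$

For any complex $w$, expanding the logarithm gives

$$\ln\left|\frac{2\cos w+1}{2\cos w-1}\right|=4\sum_n\epsilon_n\,e^{-n|\mathrm{Im}\,w|}\cos(n\,\mathrm{Re}\,w),\qquad\epsilon_n=\frac{\cos(n\pi/3)}n .$$

Here and below, the indices $n,m,r$ run over positive odd integers.

Put $\sigma_n=\sin(n\pi/2)$. Define $e_n=\sin n\gamma$ in the open region and $e_n=\sigma_ne^{-n\eta}$ in the closed one. The last two identities give

$$L=8\sum_n\epsilon_n\left[e_n(\gamma)e_n(\gamma')+\theta_c\theta_c'\sinh(n\eta_<)\,e^{-n\eta_>}\right],\tag{13}$$

where $\eta_<$ and $\eta_>$ are the smaller and larger of $\eta,\eta'$. With this form of the kernel, all the integrals we need are elementary.

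### B. Expansion in the scattering lengths

Expand the S waves of the amplitude as

$$\sin\gamma\,\cos^2\gamma\,f=\sum_n\varphi_n\sin n\gamma .$$

For a polynomial amplitude the sum is finite. Eq. (13) gives

$$\mathcal P(kf\sin\gamma)=\frac{8Q}{\sqrt3}\sum_n\epsilon_n\varphi_ne_n .$$

**Two loops.** The second-order term of Eq. (12) is $\mathcal R[h^{(2)}]$, with

$$h^{(2)}=\frac{8Q}{\sqrt3}\,aCa\sum_n\epsilon_n\varphi_n\frac{\sin n\gamma}{\sin\gamma}.\tag{14}$$

This is the threshold limit of $K_{\rm ex}$. For constant $f$ one has $\varphi_1=\varphi_3=f/4$, and

$$h^{(2)}=\frac{Q}{3\sqrt3}(1-4\cos2\gamma)\,aCa\,f .$$

The term is of order $Q$, one power below the counting of the three-pion cut in Ref. [6]. Being a polynomial, it can be absorbed in complex tree-level couplings. It is lost if those couplings are taken real.

**Three loops.** Adding the open and closed regions, we find

$$b_{nm}\equiv\int d\mu\,e_ne_m=\frac{\sigma_n\sigma_m}2\left[\frac1{(n+m)^2-1}-\frac1{(n-m)^2-1}\right]=\int_0^{\pi/2}\!d\gamma\,\cos\gamma\cos n\gamma\cos m\gamma .$$

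Hence $K_3F=\mathcal R[h^{(3)}]$, with

$$h^{(3)}=\frac{256\,Q^{3/2}}{3\pi}\,aCaCa\sum_{n,m}\epsilon_n\epsilon_mb_{nm}\varphi_m\frac{\sin n\gamma}{\sin\gamma}.$$

We use the last form of $b_{nm}$ and $\sum_n\sin(nw)/n=\frac\pi4\,\mathrm{sgn}\sin w$ to do the sum over $n$:

$$h^{(3)}=\frac{32\,Q^{3/2}}{3\sin\gamma}\,aCaCa\int_{\pi/3-\gamma}^{\min(\pi/3+\gamma,\ 2\pi/3-\gamma)}\!\!d\gamma'\,\cos\gamma'\sum_m\epsilon_m\varphi_m\cos m\gamma' .\tag{15}$$

For constant $f$ this is $\frac43Q^{3/2}G(\gamma)\,aCaCa\,f$, where

$$G\sin\gamma=\begin{cases}\gamma-\frac1{12}(\sin2\gamma-\sin4\gamma),&\gamma\le\pi/6,\\[2pt]\frac\pi6-\frac{\sqrt3}{12}(\cos2\gamma+\cos4\gamma),&\gamma\ge\pi/6.\end{cases}$$

**Four loops.** The fourth-order term of Eq. (12) is $aC\mathcal Pa\,(C\mathcal P-|k|\theta_c)\,aC\mathcal Pa$. It gives $K_4F=\mathcal R[h^{(4)}]$, with

$$h^{(4)}=\frac{256\,Q^2}{3\pi}\sum_{n,m}\epsilon_n\epsilon_m\frac{\sin n\gamma}{\sin\gamma}\;aCa\left[\frac{4\,d_{nm}}{\sqrt3\,\pi}\,C-c_{nm}\right]aCa\,\varphi_m .\tag{16}$$

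The coefficients are $c_{nm}=\int_0^\infty d\eta\,\sinh^2\eta\;e_ne_m$ and $d_{nm}=\iint d\mu\,d\mu'\,e_nLe_m'$. To evaluate the second we use Eq. (13) and

$$\int_0^\infty\!\!\int_0^\infty d\eta\,d\eta'\,e^{-j\eta-j'\eta'}\sinh(r\eta_<)\,e^{-r\eta_>}=\frac r{(j+j')(j+r)(j'+r)} .$$

For $(n,m)\ne(1,1)$ the results are

$$c_{nm}=\frac{2\sigma_n\sigma_m}{(n+m)[(n+m)^2-4]},$$

$$d_{nm}=8\sum_r\epsilon_r\left[b_{nr}b_{rm}+\frac{\sigma_n\sigma_m}4\sum_{i,j=\pm1}\frac{ij\,r}{(n+m+i+j)(n+i+r)(m+j+r)}\right].\tag{17}$$

Only the element $n=m=1$ diverges, and it does so logarithmically. Since $\varphi_1=\langle f\rangle/4$, this element maps $F$ to a constant times $\langle F\rangle$. Its divergence and finite part are therefore absorbed by $H$. A momentum cutoff corresponds to $\eta_{\max}=-\frac12\ln Q+\text{const}$. Using $\sum_r\cos(r\pi/3)/r^2=\pi^2/24$, we are left with

$$c_{11}=-\tfrac18\ln Q,\qquad d_{11}=-\tfrac{\pi^2}{24}\ln Q .\tag{18}$$

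This can be checked on identical bosons, where $C=1$ and $\mathcal R$ sums over the three pairs. Eqs. (16) and (18) then give

$$K\supset-\frac{2(4\pi-3\sqrt3)}{3\sqrt3\,\pi}\,a^4Q^2\ln Q .$$

Dividing by the nonrelativistic phase-space factor $Q^2/(288\sqrt3\,\pi^2)$ leaves $-192\pi(4\pi-3\sqrt3)\,a^4\ln Q$. This is the known logarithm of the three-body amplitude [12].

Eqs. (6), (10), (11) and (15)–(18) establish Eq. (1). The tree-level six-pion amplitude is already contained in $K_{\rm ex}+K_{\rm reg}$, so $H$ starts with its one-loop correction. In $K_3$ and $K_4$ we identify $\cos^2\gamma=(s-4)/[(M-1)^2-4]$. Other choices with the same threshold limit change only the remainder.

## V. Consequences for the Dalitz plot phases

For polynomial amplitudes and vertices, Eq. (10) reduces to phase-space moments and the functions

$$J_n(s)=\mathrm{PV}\left\langle\frac{y'^n}D\right\rangle=\frac M{2p\mathcal A}\int ds'\,v'y'^n\ln\left|\frac{D_0+2pp'}{D_0-2pp'}\right|,\qquad n=0,1,2,\dots$$

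Here $D_0=2M(E+E')-2EE'-M^2-1$ is the angular average of $D$.

Let $s_\pm=(3s_0-s\pm\kappa)/2$. Then $D_0^2-4p^2p'^2=s(s'-s_+)(s'-s_-)/M^2$. Differentiating with respect to $\theta$, where $E=\cosh\theta$, gives

$$\frac{d(pJ_n)}{d\theta}=\frac M{2s}\,\mathrm{PV}\left\langle y'^n\,\frac{2(M^2-1)-s'(M^2-1-s)}{(s'-s_+)(s'-s_-)}\right\rangle,\tag{19}$$

with $pJ_n=0$ at $\theta=0$. Partial fractions express the right side through the single function $\mathcal H(w)=\mathrm{PV}\langle1/(y'-w)\rangle$. The weight $\kappa$ is a semicircle times a slowly varying factor, so $\mathcal H$ has a rapidly convergent Chebyshev expansion.

The numbers below come from truncated expansions of these formulas, evaluated by hand. We take $M=3.6$, that is $m_\pi=138.2$ MeV, and $F_\pi=92.2$ MeV. Then $x=0.02235$, $\Omega=0.2536$, $\langle y^2\rangle=0.476$, $\langle y^3\rangle=0.0285$, $\langle1/s\rangle=0.1912$, and

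$$\mathcal H(w)=-0.0628-1.0424w+0.1304w^2-0.0163w^3+0.0025w^4+\dots$$

Integrating Eq. (19) gives, with coefficients accurate to about 0.01,

$$\begin{aligned}J_0&=0.355-1.074y+0.084y^2+\dots,&J_1&=-0.702-0.472y+0.388y^2+\dots,\\J_2&=-0.056-0.513y+0.568y^2+\dots,&J_3&=-0.80-0.26y+1.00y^2+\dots\end{aligned}$$

The symmetry of the kernel requires $\langle yJ_0\rangle=\langle J_1\rangle$. Both sides come out as $-0.52$.

For $\pi\pi$ scattering we use the Roy-equation solution of Ref. [16], with $a_0=0.220$ and $a_2=-0.0444$. Around $s_0$ it reads

$$t_0=0.3198+0.0775y+0.0015y^2,\qquad t_2=-0.0694-0.0182y+0.0005y^2,\qquad\frac{3t_1}{s-4}=0.0299\,(1+0.04y).$$

In $K_{\rm ex}$ we keep the linear S waves and the constant P-wave factor, which suffices at order $Q^2$. In units of $\Omega x^2=1.27\times10^{-4}$, Eqs. (10) and (11) give:

| Input | $h_0$ | $h_2$ | $h_1$ | $K_{\rm reg}F$ |
|---|---|---|---|---|
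| $T=1$, $F=1$ | $-45.2-240.2y$ | $-28.8+80.9y$ | $16.5$ | $14.7+4.9Y$ |
| $T=1$, $F=-Y$ | $132.6+168.1y$ | $-23.5-23.9y$ | $-0.15$ | $-0.9+0.2Y$ |
| $T=2$, $F=Y$ | – | const $+4.40y+0.34y^2$ | $0.60+3.08y$ | $-0.06Y$ |

For these three inputs we write $KF$ as $c_1+c_2Y$, as $c_3+c_4Y$, and as $c_5Y+c_6(Y^2-X^2/3)$. In the notation of Ref. [1], the six coefficients are $\alpha_0,\,-\alpha_0',\,0,\,-\beta_0,\,\delta_0,\,\delta_1$.

| Contribution | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $c_5$ | $c_6$ |
|---|---|---|---|---|---|---|
| One loop, as in [1] | 0.130 | 0.124 | 0 | −0.048 | −0.048 | −0.020 |
| Connected part at two loops | −0.0011 | −0.0061 | 0.0015 | 0.0057 | 0.0010 | −0.0003 |
| (i) $K_d$, physical phase shifts | 0.2194 | 0.1714 | 0 | −0.0872 | −0.0420 | −0.0195 |
| (ii) $K_{\rm ex}+K_{\rm reg}$ | −0.0025 | −0.0149 | 0.0035 | 0.0096 | 0.0009 | −0.0003 |
| (iii) $K_3$ | −0.0007 | 0.0000 | 0.0000 | −0.0001 | 0.0000 | 0.0000 |
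| **Sum of (i)–(iii)** | **0.216** | **0.156** | **0.0035** | **−0.078** | **−0.041** | **−0.020** |

We have set $H=0$ and omitted $K_4$, whose logarithmic term contributes $-2\times10^{-5}$ to $c_1$.

Most of the change from one loop comes from the physical $\pi\pi$ phase shifts, as the two-loop and dispersive studies would lead one to expect. The connected part changes the slopes $c_2$ and $c_4$ by about 10%. For $T=1$ it is roughly twice its two-loop value.

We estimate the omitted terms in two ways. Dropping the cross terms between $xD$ and the higher-order part of $t_I$ mimics a change of $H$, and shifts $c_1$ by 0.002. Replacing $a_I$ by $t_I(s_0)$ in $K_3$ mimics the $Q^{5/2}$ terms, and also shifts $c_1$ by about 0.002. We take the sum, 0.004, as the three-body error of both the phase and its slope. This is an estimate, not a bound.

Expanded around the centre of the Dalitz plot, Eq. (5) also gives real-linear conditions on Khuri–Treiman subtraction constants. These fix the phases that the dispersive equations leave free.

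## VI. The phase in $K_L$–$K_S$ interference

Write $A^{L,S}_{+-0}=\rho_{L,S}\,e^{i\phi_{L,S}}$, with real $\rho_{L,S}$, and let $\Phi=\phi_L-\phi_S$. The coefficient of $\sin(\Delta m\,t)$ relative to $\cos(\Delta m\,t)$ in the asymmetries of Ref. [1], for a weight function $f$, is

$$\delta_f=\frac{\int dX\,dY\,f\,\rho_L\rho_S\sin\Phi}{\int dX\,dY\,f\,\rho_L\rho_S\cos\Phi}.$$

For $K_L$, Eq. (5) becomes $\rho_L\sin\phi_L=K(\rho_L\cos\phi_L)$. The measured Dalitz plot thus determines the phase, with no weak low-energy constants. The slopes $g=0.678$, $h=0.076$, $k=0.0099$ [17], rescaled to our pion mass, give

$$\rho_L\propto1+0.332Y-0.019Y^2+0.0048X^2 .$$

Solving by iteration, with polynomials of second degree, gives

$$\mathrm{Re}\,F\propto1+0.309Y-0.027Y^2+0.0045X^2 .$$

Through Eq. (6), the quadratic terms add 0.0007 to the constant in $\mathrm{Im}\,F$ and $-0.0002$ to its slope. Together with the table,

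$$\tan\phi_L=\frac{0.216+0.180Y}{1+0.309Y},\qquad\phi_L=0.213+0.109Y+\dots$$

For $K_S$ we take $\mathrm{Re}\,F\propto Y+d\,(Y^2-X^2/3)$ and keep the poorly known ratio $d=d_2/b_2$ explicit. It adds $0.012d$ to $c_5$ and $-0.026d$ to $c_6$. Since $\tan\phi_S=(c_5-2c_6Y)/(1-2dY)$,

$$\phi_S=-0.041+0.012d+(0.039-0.03d)\,Y+\dots$$

The interference phase near the centre of the Dalitz plot is therefore

$$\Phi=(0.254\pm0.006\pm0.004-0.012d)+(0.069\pm0.002\pm0.004+0.03d)\,Y+\dots\tag{20}$$

The first errors come from the $\pi\pi$ scattering lengths and effective ranges, and the second from Sect. V.

At one loop, the same quantity is $0.178+0.057Y$. Its constant term is the $\delta_X\simeq0.18$ of Ref. [1], and Eq. (20) lies about 40% higher. With $K_d$ alone one finds $0.259+0.086Y$. Connected rescattering thus lowers the slope by about 20%, several times the error from $\pi\pi$ scattering.

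## VII. Concluding remarks

We have determined the $K\to3\pi$ rescattering operator through order $Q^2$, the first order at which a three-body constant enters. The result contains the two-loop three-pion cut in analytic form. It extends that cut by the physical exchange residue and by explicit three- and four-loop terms. Combined with the measured $K_L$ Dalitz plot, it predicts the $K_L$–$K_S$ phase at the centre to about 3% in the isospin limit.

Three limitations remain. First, $H$ is fixed only at leading chiral order; the one-loop six-pion amplitude [14,18] would give the next order. Second, we have not compared our two-loop row with the numerical three-pion cuts of Ref. [3]. Third, pion mass differences and electromagnetic effects are not included. They are expected at the level of several percent, and must be added before Eq. (20) is tested at its stated precision.
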